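\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\prg}{\mathcal G_{c\&c}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}

\begin{document}

\title{The cut and choose game and semiproperness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Zapletal's semiproperness theorem \cite{Zap} by a direct
diagonalization, without perfect sets.
\end{abstract}

\maketitle

The cut and choose game $\prg$ on a complete Boolean algebra $B$ comes from
\cite{Jech}. Two players take turns for $\omega$ rounds:
\[
\begin{array}{c|cccccccc}
\mathrm{I} & p,b_0 & & b_1 & & \cdots & b_i & & \cdots\\
\mathrm{II} & & \varepsilon_0 & & \varepsilon_1 & \cdots & &
\varepsilon_i & \cdots
\end{array}
\]
Player I opens with a nonzero $p\in B$. In round $i$ he presents a
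\emph{question} $b_i\in B$, and II gives a \emph{reply} $\varepsilon_i\in 2$.
Writing $b^1=b$ and $b^0=-b$, we call
\[
q=p\wedge\bigwedge_{i<\omega}b_i^{\varepsilon_i}
\]
the \emph{outcome} of the run. Player II wins when $q\neq 0$. In that case $q$
is a condition forcing all the replies to be true: it forces that $b_i$ lies in
the generic filter exactly when $\varepsilon_i=1$. For the first player the
game is completely understood.

\begin{fact}[\cite{Jech}]
The algebras on which I has no winning strategy in $\prg$ are exactly those
which add no new reals.
\end{fact}

Jech used $\diamondsuit$ to construct an algebra on which neither player has a
winning strategy, and left the following open.

\begin{problem}
Does ZFC alone prove that such an algebra exists?
\end{problem}

Zapletal \cite{Zap} showed that it does, as a consequence of his main theorem,
which is Theorem 1 below. The purpose of this note is to give a simpler proof
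of that theorem. The other theorems of \cite{Zap} are not treated here. For
later work on the game and its longer versions, see \cite{HSTW} and \cite{Lev}.

We work in ZFC, and $\omega_1$ always means the $\omega_1$ of the ground model.
We regard a strategy for II as a function $\sigma:B\times B^{<\omega}\to 2$,
where $\sigma(p,\langle b_0,\dots,b_i\rangle)$ is the reply to the last
question $b_i$. It is winning if every run in which II follows it has a nonzero
outcome. A \emph{name for a countable ordinal} is a $B$-name $\dot\alpha$ with
$1\Vdash\dot\alpha\in\check\omega_1$.

\begin{definition}[\cite{She}]
$B$ is semiproper if the following holds for all sufficiently large regular
$\theta$. Whenever $N\prec H_\theta$ is countable, $B\in N$ and
$0\neq p\in B\cap N$, there is a nonzero $q\leq p$ such that
$q\Vdash\dot\alpha<N\cap\omega_1$ for every name $\dot\alpha\in N$ for a
countable ordinal. Equivalently, $q\Vdash N[G]\cap\omega_1=N\cap\omega_1$.
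\end{definition}

\begin{theorem}[{\cite[Theorem 1]{Zap}}]
Every complete Boolean algebra on which II has a winning strategy in $\prg$ is
semiproper.
\end{theorem}

The only earlier proof known to us is Zapletal's, and we keep its setting.
Countable ordinals $\alpha$ are coded by distinct reals $r_\alpha$, player I
asks about digits of the codes using only questions from $N$, and $q$ is the
outcome of the run. Zapletal then makes $q$ \emph{decide} every name
$\dot\alpha\in N$, which takes three steps. He chooses the set of codes so that
it has no perfect subset. He builds a binary tree of positions to show that
every position extends to one beyond which the replies about $r_{\dot\alpha}$
no longer depend on the course of the play \cite[Claim 1]{Zap}. Finally he
interleaves these extensions with infinitely many questions for each name. A
similar perfect set argument is used for a game on cardinals in
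\cite[Section 2]{HSTW}.

None of the three steps is needed. It is a standard fact that
$N[G]\cap\omega_1$ is an initial segment of $\omega_1$, so we only have to keep
\emph{one} ordinal out of it, namely $\delta=N\cap\omega_1$. Any distinct reals
will serve as codes for this, and a single question will dispose of each name.
The pattern of the argument is that of the classical omitting types theorem,
with the digits of $r_\delta$ as the type to be omitted.

\begin{proof}[Proof of Theorem 1]
Let $\theta$ be large and regular, let $N\prec H_\theta$ be countable with
$B\in N$, and let $0\neq p\in B\cap N$. By elementarity, $N$ contains a winning
strategy $\sigma$ for II and a sequence
$\langle r_\alpha:\alpha<\omega_1\rangle$ of distinct elements of $2^\omega$.
Put $\delta=N\cap\omega_1$. Then $r_\delta\notin N$, since otherwise its index
$\delta$ would be in $N$. Let $\langle\dot\alpha_i:i<\omega\rangle$ enumerate
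the names for countable ordinals which belong to $N$.

We play against $\sigma$, opening with $p$. Suppose that the questions
$b_0,\dots,b_{i-1}\in N$ have been asked. Define $x_i\in 2^\omega$ by
\[
x_i(n)=\sigma\bigl(p,\langle b_0,\dots,b_{i-1},
\bv{r_{\dot\alpha_i}(n)=1}\rangle\bigr).
\]
Thus $x_i(n)$ is what $\sigma$ would reply if the next question were about the
$n$-th digit of $r_{\dot\alpha_i}$. This definition uses finitely many
parameters, all from $N$. Hence $x_i\in N$, and so $x_i\neq r_\delta$. Choose
$n_i$ with $x_i(n_i)\neq r_\delta(n_i)$ and ask
\[
b_i=\bv{r_{\dot\alpha_i}(n_i)=1}.
\]
As $n_i$ is a natural number, $b_i\in N$, and the construction continues.

Let $q\leq p$ be the outcome of this run. It is nonzero because $\sigma$ is
winning. For each $i$ it forces
$r_{\dot\alpha_i}(n_i)=x_i(n_i)\neq r_\delta(n_i)$, and therefore
\[
q\Vdash\dot\alpha_i\neq\delta\qquad\text{for all }i<\omega.\tag{$*$}
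\]

It remains to exclude the values above $\delta$. Take in $N$ a sequence
$\langle f_\alpha:\alpha<\omega_1\rangle$ of surjections
$f_\alpha:\omega\to\alpha+1$, and let $\dot\alpha\in N$ be a name for a
countable ordinal. For each $k<\omega$, $N$ contains a name for the countable
ordinal $f_{\dot\alpha}(k)$, so $q\Vdash f_{\dot\alpha}(k)\neq\delta$ by $(*)$.
Thus $q$ forces $\delta\notin\operatorname{ran}f_{\dot\alpha}=\dot\alpha+1$,
that is, $\dot\alpha<\delta$.
\end{proof}

\noindent\emph{Remark.} The digits of $x_i$ are replies to alternative
questions at one position, only one of which is actually asked. We never need
$x_i$ to be the code of an ordinal, or to agree with the later replies of
$\sigma$. This is why the strategy does not have to be stabilized. Nor does the
whole run have to belong to $N$; only its finite initial segments do.

\medskip

For completeness we recall how Theorem 1 settles Problem 1.

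\begin{example}[\cite{Zap}]
\textup{(ZFC)} An algebra on which $\prg$ is undetermined.
\end{example}

Let $S\subset\omega_1$ be stationary with stationary complement. Let $B$ be the
completion of the poset of closed bounded subsets of $\omega_1$ contained in
$S$, ordered by end-extension. By \cite{BHK}, $B$ adds no reals and adds a
closed unbounded subset $\dot C$ of $\omega_1$ contained in $S$. By Fact 1, I
has no winning strategy.

Suppose that II has one. Choose a countable $N\prec H_\theta$ with
$B,\dot C\in N$ and $\delta=N\cap\omega_1\notin S$, and let $q$ be given by
Theorem 1 for $N$ and $p=1$. For each $\beta<\delta$ there is a name in $N$ for
$\min(\dot C\setminus\beta)$, so $q$ forces this ordinal to be less than
$\delta$. Hence $q$ forces that $\dot C$ is unbounded in $\delta$, and
therefore that $\delta\in\dot C\subset S$. This contradicts the choice of $N$.

\end{document}
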